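\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vo}{\mathrm{vo}}

\begin{document}

\title{Optimal dissipative realization of the quantum distance-based classifier with non-unitary open quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Open quantum walks (OQWs) can run the quantum distance-based classifier, but the existing realization treats two training points, relies on post-selection, and spends one node per circuit layer. We construct an OQW for arbitrary data sets whose unique steady state stores the label in the position of the walker. For margin $\gamma$ and error $\eps$, it has $O(\log(1/\gamma)\log(1/\eps))$ nodes and converges from every initial state in $O(\gamma^{-1}\log(1/\eps))$ steps, without post-selection. For a walker of fixed dimension $d$, both orders are optimal. We also prove that if all Kraus operators are proportional to unitaries, then $\Omega(\min\{1/\gamma,\eps^{-1/(2d)}\})$ nodes are needed, on any graph and for any running time. Non-unitary Kraus operators therefore give exponentially smaller classifiers.
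\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Contact with an environment usually spoils a quantum computation. In dissipative quantum computation, this contact is engineered so that the system relaxes to a state from which the answer can be read \cite{VWC}. Such a computer repeats one fixed map and follows no external schedule. Whatever it must remember, including how far the computation has advanced, is stored in its own state. Its cost thus has two parts: the time it takes to relax and the number of states it uses.

Open quantum walks (OQWs) make both parts explicit \cite{APSS}. A walker with a quantum internal state jumps between the nodes of a graph, and each jump applies a Kraus operator. In the standard model of computation with OQWs, the graph is a line with one node per circuit layer, and every Kraus operator is proportional to a unitary \cite{SP,MB25}. More general Kraus operators have recently been used to prepare entangled states \cite{MB26}.

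Classification is a natural task for such a machine, since the output is a single label \cite{Marshall}. Maciel, Bernardes, Pleasance and Petruccione \cite{source} ran the distance-based classifier of Schuld \emph{et al.} \cite{Schuld} on a linear OQW. They used the reduced circuit of Ref.~\cite{Neumann}, for two training points and two features, and showed that the expected runtime is finite. The walk has to be initialized, and its output is post-selected. They closed by asking whether non-unitary Kraus operators allow more efficient algorithms.

To measure efficiency, suppose that the score of the classifier has modulus at least $\gamma$ and that its sign is wanted with error at most $\eps$. Tallying repeated runs of the circuit takes of order $\gamma^{-2}\log(1/\eps)$ runs, and Hellman and Cover showed that the tally needs of order $\gamma^{-1}\log(1/\eps)$ states \cite{HC}. Amplitude estimation and quantum signal processing reduce the number of calls to the optimal $O(\gamma^{-1}\log(1/\eps))$ \cite{BHMT,GSLW,BJ}. On a linear OQW, however, each call costs a node. Transducer constructions also use a counter or a clock of dimension at least of order $1/\gamma$ \cite{BJ,Low}.

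Other work shows that memory can be much smaller. Aaronson and Drucker distinguished two known coin biases with one qubit that is stopped at a random time, and proved that the limiting output of a quantum automaton is a rational function of the bias \cite{AD}. Rational functions can be realized by post-selection \cite{MdW} and, as Gavreev \emph{et al.} recently showed, by measured loops with finite memory \cite{GFK}. Since the sign function has rational approximations of degree $O(\log(1/\gamma)\log(1/\eps))$ \cite{Newman}, a small classifier is to be expected. A small degree does not by itself bound the running time, and to our knowledge no earlier construction has both this size and the optimal time.

This work gives such a construction, for any number of training points and features (Theorem~\ref{thm:main} and Table~\ref{tab:cost}). The walk needs neither initialization nor post-selection. We show by standard methods that its time and size are optimal (Theorem~\ref{thm:lower}). We then answer the question of Ref.~\cite{source}: at small error, no walk built from unitaries comes close to this size (Theorem~\ref{thm:unitary}). The construction borrows random Grover depths on a geometric sequence of scales \cite{BBHT,EK}, loops without an iteration counter \cite{Mizel,AMH,FH}, and the saturating tally of Ref.~\cite{HC}.

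Section~\ref{sec:oqw} recalls OQWs, and Sec.~\ref{sec:classifier} describes the classifier and the task. Section~\ref{sec:walk} constructs and analyzes the walk. Section~\ref{sec:limits} proves the lower bounds, and Sec.~\ref{sec:conclusion} concludes.

\begin{table}[t]
\caption{\label{tab:cost}Cost of classifying with margin $\gamma$ and error $\eps$. Here $\ell=\log(1/\eps)$, $d$ is the dimension of the walker, and each step accesses the data $O(1)$ times.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Realization & Nodes & Steps\\
\colrule
Tally of repeated runs & $O(\ell/\gamma)$ & $O(\ell/\gamma^2)$\\
Best circuit, linear OQW & $O(\ell/\gamma)$ & $O(\ell/\gamma)$\\
Theorem~\ref{thm:main} & $O(\ell\log\frac1\gamma)$ & $O(\ell/\gamma)$\\
Lower bound, any OQW & $\Omega(d^{-2}\ell\log\frac1\gamma)$ & $\Omega(\ell/\gamma)$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{sec:oqw}Open quantum walks}

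This section fixes the notation and identifies the classes of walks that we compare.

\subsection{General walks}

Consider a directed graph with $n$ nodes and a walker with internal space $\mathbb{C}^d$. Each edge $e\colon i\to j$ carries an operator $B_e$, and
\begin{equation}\label{eq:complete}
\sum_{e\text{ leaving }i}B_e^\dagger B_e=I
\end{equation}
at every node $i$. One step is the channel
\begin{equation}
\Lambda(\rho)=\sum_e M_e\rho M_e^\dagger,\qquad M_e=B_e\otimes\ket{j}\!\bra{i},
\end{equation}
and we write $\rho^{[t]}=\Lambda^t(\rho^{[0]})$. Only the diagonal blocks of $\rho$ in the node basis affect $\Lambda(\rho)$, and $\Lambda(\rho)$ is block diagonal \cite{APSS}.

We allow loops and parallel edges, so that an edge can reset the walker. Parallel edges can be removed by letting each node record which of them was used to reach it. For our walk this multiplies $n$ by $O(d)$.

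\subsection{Linear and mixed-unitary walks}

We call a walk \emph{mixed-unitary} if $B_e=\sqrt{w_e}\,U_e$ for every edge, where $U_e$ is unitary and the probability $w_e$ does not depend on the input.

The linear OQW of Refs.~\cite{SP,MB25,source} is a special case. The edge $i\to i+1$ carries $\sqrt\omega\,U_i$, the reverse edge carries $\sqrt{1-\omega}\,U_i^\dagger$, and the two ends have loops proportional to $I$. A walker that starts at node $0$ and is found at node $i$ has undergone exactly $U_{i-1}\cdots U_0$. The position has the steady distribution $\pi_i\propto a^i$, with $a=\omega/(1-\omega)$.

\section{\label{sec:classifier}Distance-based classification}

In this section, we write the score of the classifier as the expectation value of a reflection and state the task precisely.

\subsection{Classical rule}

The input consists of $M$ unit vectors $\vec x_m\in\mathbb{R}^N$ with labels $y_m=\pm1$, and a unit test vector $\vec x$. The predicted label is $\sgn f$, where
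\begin{equation}\label{eq:score}
f=\frac1M\sum_m y_m\Bigl(1-\tfrac14\|\vec x-\vec x_m\|^2\Bigr)\in[-1,1].
\end{equation}
This is the kernel that the quantum circuit evaluates. For classes of equal size, it gives the same label as the kernel with $1/(4M)$ in place of $1/4$ written in Ref.~\cite{source}.

\subsection{Quantum encoding without post-selection}

The circuit of Ref.~\cite{Schuld}, including its final Hadamard gate, is a unitary $V$ that maps the all-zero state to
\begin{equation}
\ket\Psi=\frac1{2\sqrt M}\sum_m\ket m\bigl(\ket0\ket{\vec x+\vec x_m}+\ket1\ket{\vec x-\vec x_m}\bigr)\ket{y_m}.
\end{equation}
The registers are the index, an ancilla, the features and the class, and $\ket{\vec v}=\sum_i v_i\ket i$. Let $Z\ket y=y\ket y$, and let $X$ flip the class. Since $\|\vec x+\vec x_m\|^2=4-\|\vec x-\vec x_m\|^2$, the observable $\ket0\!\bra0_{\rm anc}\otimes Z$ has mean $f$ in $\ket\Psi$. Hence $\sgn f$ is the more likely class after post-selecting the ancilla on $0$.

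Post-selection can be avoided by a joint measurement, in the spirit of Ref.~\cite{Blank}. Add one qubit and set $A=H\otimes V$, where $H$ is the Hadamard gate. The walker then has dimension $d=8MN$, and from now on $\ket0$ denotes its all-zero state. Let $J$ project both the new qubit and the ancilla on $0$, and define
\begin{equation}
O=J\otimes Z+(I-J)\otimes X,\qquad S=A^\dagger OA.
\end{equation}
Both operators are Hermitian and square to $I$. The term with $X$ has mean zero in $A\ket0$, because the index determines the class. Therefore
\begin{equation}\label{eq:theta}
\bra0S\ket0=f/2=:\sin\theta,\qquad|\theta|\le\pi/6.
\end{equation}

Let $R=2\ket0\!\bra0-I$ and $G=(RS)^2$, a double Grover iteration \cite{BHMT}. The plane spanned by $\ket0$ and $S\ket0$ is invariant under $R$ and $S$. In a suitable orthonormal basis $\ket0,\ket{0^\perp}$ of this plane,
\begin{equation}
R=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
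S=\begin{pmatrix}\cos\chi&\sin\chi\\ \sin\chi&-\cos\chi\end{pmatrix},
\end{equation}
with $\chi=\pi/2-\theta$. Thus $G^k\ket0=\cos(2k\chi)\ket0-\sin(2k\chi)\ket{0^\perp}$, and
\begin{align}
1-|\!\bra0G^k\ket0\!|^2&=\sin^2(2k\theta),\label{eq:probe}\\
\bra0G^{-k}SG^k\ket0&=\sin\bigl((4k+1)\theta\bigr).\label{eq:vote}
\end{align}
The first quantity is sensitive to the size of $f$, and the second to its sign.

\subsection{The classification task}

The walk may depend on the data only through $V$. Some such rule is necessary, since a classically precomputed angle can already contain the label. We say that a walk makes \emph{$q$ calls per step} if the entries of each $B_e$ are polynomials of degree at most $q$ in the entries of $V$ and $V^\dagger$. The coefficients must be independent of the data, and Eq.~\eqref{eq:complete} must hold for every unitary $V$. This covers every step implemented by a circuit with $q$ possibly controlled uses of $V$ or $V^\dagger$.

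The initial state and a final two-outcome measurement are also independent of the data. The walk \emph{$(\gamma,\eps)$-classifies in time $T$} if, whenever $|f|\ge\gamma$ and $t\ge T$, measuring $\rho^{[t]}$ returns $\sgn f$ with probability at least $1-\eps$. No outcome is discarded. Throughout, $0<\gamma\le1/4$ and $0<\eps\le1/8$.

\section{\label{sec:walk}The classifier as the steady state of an OQW}

In this section, we prove the main result. We have not tried to optimize its constants.

\begin{theorem}\label{thm:main}
For all $M$, $N$, $\gamma$ and $\eps$, there is an OQW with $d=8MN$, four calls per step, and
\begin{equation}
n=4\lceil\log_2(1/\gamma)\rceil\,\lceil30\ln(2/\eps)\rceil
\end{equation}
nodes, such that the following holds whenever $|f|\ge\gamma$. The steady state $\rho_\infty$ is unique, and the position of the walker in $\rho_\infty$ gives $\sgn f$ with probability at least $1-\eps/2$. For every initial state,
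\begin{equation}\label{eq:mixing}
\tfrac12\|\rho^{[t]}-\rho_\infty\|_1\le\frac3\eps\,e^{-\gamma t/C},\qquad C=172800.
\end{equation}
In particular, the walk $(\gamma,\eps)$-classifies in time $\lceil3C\gamma^{-1}\ln(1/\eps)\rceil$ from every initial state.
\end{theorem}

\subsection{Constructing the walk}

The walk does not count Grover iterations. It applies $G$ on a loop that it leaves at random, so one node can supply any mean depth. The useful depth is of order $1/|f|$, which is unknown. The walk therefore doubles the mean depth until Eq.~\eqref{eq:probe} produces a signal, and then casts one vote at that depth using Eq.~\eqref{eq:vote}.

Set
\begin{equation}
\begin{gathered}
K=\lceil\log_2(1/\gamma)\rceil,\qquad L=\lceil30\ln(2/\eps)\rceil,\\
r_j=2^{-j},\qquad\eta=2^{-K}/6>\gamma/12.
\end{gathered}
\end{equation}
The nodes are the \emph{probe} nodes $(\pr_j,c)$ and the \emph{vote} nodes $(\vo_j,c)$, with level $1\le j\le K$ and tally $1\le c\le2L$. The output is $+1$ if $c>L$, and $-1$ otherwise. For $x\in\{-1,0,1\}$, let $F_x(c)$ be the point of $\{1,\dots,2L\}$ closest to $c+x$. The edges, shown in Fig.~\ref{fig:walk}, are as follows, with $u$ running over the computational basis.
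\begin{enumerate}
\item Every node of level $j$ has a loop carrying $\sqrt{1-r_j}\,G$.
\item Every node with tally $c$ has \emph{abort} edges to $(\pr_1,c)$, carrying $\sqrt\eta\,\ket0\!\bra u$.
\item From $(\pr_j,c)$, the operator $\sqrt{r_j-\eta}\,\ket0\!\bra0$ leads to $(\pr_{j+1},c)$, or to $(\pr_1,c)$ if $j=K$. The operators $\sqrt{r_j-\eta}\,\ket0\!\bra u$ with $u\ne0$ lead to $(\vo_j,c)$.
\item From $(\vo_j,c)$, for $x=\pm1$, the operators $\sqrt{r_j-\eta}\,\ket0\!\bra u\frac{I+xO}2A$ lead to $(\pr_1,F_x(c))$.
\end{enumerate}
At each node the sum in Eq.~\eqref{eq:complete} is $[(1-r_j)+\eta+(r_j-\eta)]I=I$. There are $4KL$ nodes, and no operator uses more than four calls.

\begin{figure}[t]
\[\begin{tikzcd}[column sep=2em,row sep=2em]
\pr_1 \arrow[loop above] \arrow[r] \arrow[d] & \pr_2 \arrow[loop above] \arrow[r] \arrow[d] & \cdots \arrow[r] & \pr_K \arrow[loop above] \arrow[d]\\
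\vo_1 \arrow[loop left] \arrow[dr] & \vo_2 \arrow[loop right] \arrow[d] & \cdots & \vo_K \arrow[loop right] \arrow[dll]\\
& {(\pr_1,F_{\pm1}(c))} & &
\end{tikzcd}\]
\caption{\label{fig:walk}The nodes with a fixed tally $c$. Loops apply $G$, and all other edges reset the walker. The abort edges and the return from $\pr_K$ to $\pr_1$ are not drawn.}
\end{figure}

A \emph{cycle} begins at $\pr_1$ with the walker in $\ket0$. It ends with an edge of type 4, an abort, or the return from $\pr_K$. Its \emph{vote} $\xi$ is $x$ in the first case and $0$ in the other two. No operator depends on $c$, and each cycle ends with a reset. Successive cycles are therefore independent and identically distributed, and they do not depend on the tally.

\subsection{Bias of a single vote}

We first show that a vote has a bias that does not shrink with $\gamma$ or with the number of levels.

\begin{lemma}\label{lem:bias}
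If $|f|\ge\gamma$, then $\sgn(f)\,\mathbb{E}[\xi]\ge\mu:=1/60$.
\end{lemma}

\begin{proof}
Changing the sign of $\theta$ preserves Eq.~\eqref{eq:probe} and negates Eq.~\eqref{eq:vote}, so we may assume $f>0$. A visit to a node of level $j$ starts from $\ket0$ and applies $G$ exactly $k$ times with probability $r_j(1-r_j)^k$. Independently of $k$, it ends in an abort with probability $\eta/r_j$.

In the absence of an abort, let $\alpha_j$ be the probability that $\pr_j$ leads to $\vo_j$, and let $\beta_j$ be the mean vote cast at $\vo_j$. Put $z_j=2\sin(2\theta)\sqrt{1-r_j}/r_j$. Averaging Eqs.~\eqref{eq:probe} and \eqref{eq:vote} over $k$ gives (Appendix~\ref{app:sums})
\begin{align}
\alpha_j&=\Bigl(1-\frac{r_j}2\Bigr)\frac{z_j^2}{2(1+z_j^2)},\label{eq:alpha}\\
\beta_j&\ge\sqrt{1-r_j}\,\cos\theta\,\frac{z_j}{1+z_j^2}.\label{eq:beta}
\end{align}
The mean vote is
\begin{equation}\label{eq:mean}
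\mathbb{E}[\xi]=\sum_{j=1}^K\alpha_j\beta_j\Bigl(1-\frac\eta{r_j}\Bigr)^2\prod_{l<j}(1-\alpha_l)\Bigl(1-\frac\eta{r_l}\Bigr).
\end{equation}
Every term is nonnegative, so it suffices to find one large term.

We have $\sqrt3\gamma/2\le f\cos\theta=\sin2\theta\le\sqrt3/2$. Hence $z_1\le\sqrt6$ and $z_K\ge\sqrt{3/2}\,\gamma2^K>1$. Moreover, $2\le z_{j+1}/z_j\le\sqrt6$. Let $j$ be the first level with $z_j\ge1$, so that $1\le z_j\le\sqrt6$. On this interval $z^3/(1+z^2)^2\ge1/4$, and thus
\begin{equation}
\alpha_j\beta_j\ge\frac34\cdot\frac1{\sqrt2}\cdot\frac{\sqrt3}2\cdot\frac18>\frac1{18}.
\end{equation}
The earlier levels satisfy $z_{j-i}<2^{1-i}$, which gives
\begin{equation}
\sum_{l<j}\alpha_l\le\frac14+\frac1{10}+\frac12\sum_{i\ge2}4^{-i}<\frac25.
\end{equation}
Finally, the factors containing $\eta$ have product at least $1-\eta(2^j+\sum_{l\le j}2^l)\ge1-3\cdot2^K\eta=1/2$. The $j$th term of Eq.~\eqref{eq:mean} is therefore at least $\frac1{18}\cdot\frac35\cdot\frac12=\frac1{60}$.
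\end{proof}

\subsection{Steady state and convergence}

We now prove Theorem~\ref{thm:main}. Again let $f\ge\gamma$; the other case follows by the symmetry $c\mapsto2L+1-c$. Write $p_x=\Pr(\xi=x)$.

\emph{Steady state.} Ignore the tally for the moment. Let $\sigma_0$ be the state at the beginning of a cycle, and let $\Gamma$ be the part of one step made of the edges that do not end the cycle. The mean length of a cycle is $\bar t=\sum_{t\ge0}\Tr\Gamma^t(\sigma_0)\le1/\eta$. Define the state $\sigma=\bar t^{-1}\sum_{t\ge0}\Gamma^t(\sigma_0)$. Then $\Gamma(\sigma)=\sigma-\sigma_0/\bar t$, and the edges that end a cycle with vote $x$ map $\sigma$ to $p_x\sigma_0/\bar t$. For any distribution $\pi$ of the tally,
\begin{equation}
\Lambda(\sigma\otimes\pi)=\sigma\otimes\pi+\frac{\sigma_0}{\bar t}\otimes\Bigl(\sum_xp_xF_x\pi-\pi\Bigr).
\end{equation}
By detailed balance, the last bracket vanishes for
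\begin{equation}
\pi_c\propto a^c,\qquad a=p_1/p_{-1}.
\end{equation}
So $\rho_\infty=\sigma\otimes\pi$ is a steady state. The tally has the distribution of a linear OQW whose bias is now set by the data. By Lemma~\ref{lem:bias}, $a\ge(1+\mu)/(1-\mu)\ge e^{2\mu}$. The probability of the wrong label is then
\begin{equation}
\sum_{c\le L}\pi_c=\frac1{1+a^L}\le e^{-L/30}\le\frac\eps2.
\end{equation}

\emph{Convergence.} The abort edges at a node satisfy $\sum B_e^\dagger B_e=\eta I$. Aborts therefore occur independently with probability $\eta$ per step, whatever the state. The first abort leaves the state $\sigma_0$, together with some tally.

The record of the subsequent jumps, with the tally omitted, has a distribution that does not depend on the initial state. This record fixes the walker and its position apart from the tally, on which it acts by a composition of the maps $F_x$. If the composition is a constant map, the whole state at time $t$ is independent of the initial state. Let $\delta_t$ be the probability that this has not happened by time $t$. Then any two initial states are at trace distance at most $\delta_t$ after $t$ steps.

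Let $\xi_1,\xi_2,\dots$ be the votes after the first abort, and put $h=\lfloor\eta t/2\rfloor$. If $\xi_1+\dots+\xi_h\ge2L-1$, a tally that starts at $1$ reaches $2L$ within $h$ votes. The maps $F_x$ are monotone, so all tallies have merged by then. If more than $h$ aborts occur by time $t$, these $h$ cycles have been completed. Hence
\begin{equation}
\delta_t\le\Pr\bigl(\mathrm{Bin}(t,\eta)\le h\bigr)+\Pr\Bigl(\sum_{i\le h}\xi_i\le2L-2\Bigr).
\end{equation}
The Chernoff bound shows that the first term is at most $e^{-\eta t/8}$. Hoeffding's lemma and Lemma~\ref{lem:bias} give $\mathbb{E}[e^{-\mu\xi}]\le e^{-\mu^2/2}$, so the second is at most $e^{2\mu(L-1)-h\mu^2/2}$. Using $e^{2\mu(L-1)}\le2/\eps$ and $h\ge\eta t/2-1$, we obtain
\begin{equation}
\delta_t\le e^{-\eta t/8}+\frac2\eps\,e^{\mu^2/2-\mu^2\eta t/4}\le\frac3\eps\,e^{-\mu^2\eta t/4}.
\end{equation}
Since $\mu^2\eta/4>\gamma/C$, this proves Eq.~\eqref{eq:mixing} and the uniqueness of $\rho_\infty$. For $t\ge3C\gamma^{-1}\ln(1/\eps)$, the distance is at most $3\eps^2\le\eps/2$. This completes the proof. \hfill$\square$

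Noise on the walker does not accumulate. Suppose that before each step, with probability $\nu$, a fixed but arbitrary channel acts on the internal state. Cycles remain independent and identically distributed, and a cycle contains a fault with probability at most $\nu/\eta$. Its mean vote changes by at most $2\nu/\eta$. For $\nu\le\gamma/2880$, the proof therefore holds with $\mu=1/120$, after doubling $L$ and quadrupling $C$. This tolerance is independent of $\eps$.

\section{\label{sec:limits}Limits on OQW classifiers}

In this section, we show that the time and size in Theorem~\ref{thm:main} are optimal, and that non-unitary Kraus operators are needed to reach them. We assume that $M$ is even and $N\ge2$, which includes the setting of Ref.~\cite{source}.

All bounds use one family of inputs. Half of the training vectors equal $\vec e_2$ and have label $+1$. The others equal $-\vec e_2$ and have label $-1$. The test vector is $\cos\varphi\,\vec e_1+\sin\varphi\,\vec e_2$, so that $f=\frac12\sin\varphi$. We choose $V$ to load the test vector by one controlled rotation through $\varphi$. Its entries are then trigonometric polynomials of degree at most one in $\varphi$.

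\subsection{Time and size of an arbitrary walk}

The time bound below is an instance of the polynomial method \cite{Beals}, and its order is known for circuits \cite{BJ}. The size bound combines the rationality argument of Ref.~\cite{AD} with Newman's estimate \cite{Newman}.

\begin{theorem}\label{thm:lower}
If an OQW with $q$ calls per step $(\gamma,\eps)$-classifies in time $T$, then
\begin{equation}
T\ge\frac{\ln[1/(4\eps)]}{9q\gamma},\qquad
nd^2\ge\frac1{2\pi^2q}\ln\frac1{2\gamma}\,\ln\frac{1-\eps}\eps.
\end{equation}
\end{theorem}

We use two approximation bounds, which are proved in Appendix~\ref{app:approx} for completeness.

\begin{lemma}\label{lem:approx}
Let $P(\varphi)$ take values in $[0,1]$, and let $0<\eps'<1/2$. Suppose that $P\ge1-\eps'$ when $\sin\varphi\ge2\gamma$, and that $P\le\eps'$ when $\sin\varphi\le-2\gamma$.

(a) If $P$ is a trigonometric polynomial of degree at most $D$, then $D\ge2\ln[1/(4\eps')]/(9\gamma)$.

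(b) If $P$ is a rational function of $\tan(\varphi/2)$ of degree at most $D$, then $D\ge\frac2{\pi^2}\ln\frac1{2\gamma}\ln\frac{1-\eps'}{\eps'}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The probability $P_t(\varphi)$ of the output $+1$ at time $t$ is a trigonometric polynomial of degree at most $2qt$. Lemma~\ref{lem:approx}(a) gives the first bound.

In particular $T\ge1$, so we may take $\rho^{[0]}$ block diagonal. Let $E$ be the effect of the output $+1$. For small $\delta>0$, the average
\begin{equation}\label{eq:abel}
\delta\sum_{t\ge0}(1-\delta)^tP_t=\delta\Tr\bigl[E\,(\mathrm{id}-(1-\delta)\Lambda)^{-1}\rho^{[0]}\bigr]
\end{equation}
has error at most $\eps+\delta T$. The block-diagonal operators form a space of dimension $nd^2$. On this space, the matrix entries of $\Lambda$ are trigonometric polynomials of degree at most $2q$. By Cramer's rule, Eq.~\eqref{eq:abel} is a ratio of trigonometric polynomials of degree at most $2qnd^2$. It is thus a rational function of $\tan(\varphi/2)$ of degree at most $4qnd^2$. Apply Lemma~\ref{lem:approx}(b) and let $\delta\to0$.
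\end{proof}

The time in Theorem~\ref{thm:main} is therefore optimal up to an absolute constant. Its size is optimal up to a constant that depends only on $d$.

\subsection{Walks built from unitaries}

Consider first a linear OQW started at node $0$. The walker at any node has undergone at most $n-1$ unitaries, and its position is independent of the data. Lemma~\ref{lem:approx}(a) gives
\begin{equation}
n-1\ge\frac{\ln[1/(4\eps)]}{9q\gamma}
\end{equation}
for every $d$, even if one post-selects on the last node.

This argument fails on a general graph, where a loop can apply arbitrarily many unitaries. Their number is random, however, and random timing causes dephasing \cite{Xuereb}. A mixed-unitary walk cannot remove the entropy that this creates. We show that, if its error is small, its loops can be deleted.

\begin{theorem}\label{thm:unitary}
Suppose that a mixed-unitary OQW with $q$ calls per step $(\gamma,\eps)$-classifies in some finite time. Put $\eps'=d(n+1)^2\eps^{1/d}$. Then
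\begin{equation}\label{eq:implicit}
n-1\ge\frac{\ln[1/(4\eps')]}{9q\gamma}.
\end{equation}
In particular,
\begin{equation}\label{eq:explicit}
n+1\ge\min\Bigl\{\frac1{13q\gamma},\ \frac{\eps^{-1/(2d)}}{\sqrt{8d}}\Bigr\}.
\end{equation}
\end{theorem}

A \emph{loop channel} is a map
\begin{equation}\label{eq:loop}
\mathcal L=(1-g)\sum_{l\ge0}g^l\mathcal E^l,
\end{equation}
where $0\le g<1$ and $\mathcal E$ is a convex combination of unitary conjugations on $\mathbb C^d$.

\begin{lemma}\label{lem:loop}
Let $\mathcal L_1,\dots,\mathcal L_k$ be loop channels, let $\psi$ be a unit vector, and let $0\le E\le I$. If $p=\Tr[E\,\mathcal L_k\cdots\mathcal L_1(\ket\psi\!\bra\psi)]$, then
\begin{equation}
\bra\psi E\ket\psi\le d(k+1)^2p^{1/d}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $p<1$, since the other case is trivial. Let $\rho_0=\ket\psi\!\bra\psi$ and $\rho_i=\mathcal L_i(\rho_{i-1})$. Write $\tau_s(\rho)$ for the sum of the $d-s$ smallest eigenvalues of $\rho$. By Ky Fan's principle, $\tau_s(\rho)$ is the minimum of $\Tr[(I-\Pi)\rho]$ over projectors $\Pi$ of rank $s$. It follows that mixtures of unitary conjugations cannot decrease $\tau_s$.

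Fix $\zeta$ with $p^{1/d}<\zeta<1$. Let $s_i$ be the least $s\ge1$ with $\tau_s(\rho_i)\le\zeta^s$. Then $1=s_0\le s_1\le\dots\le s_k\le d$. Let $\Pi_i$ project on $s_i$ leading eigenvectors of $\rho_i$, so that $\Pi_0=\rho_0$. By minimality, and because $\tau_0=1$, we have $\tau_{s_i-1}(\rho_i)\ge\zeta^{s_i-1}$. The $s_i$th largest eigenvalue is at least $1/d$ times this sum. Hence
\begin{equation}\label{eq:floor}
\Pi_i\le d\,\zeta^{1-s_i}\rho_i.
\end{equation}

Equation~\eqref{eq:loop} implies $\rho_i=(1-g_i)\rho_{i-1}+g_i\mathcal E_i(\rho_i)$. Take the trace of both sides against $I-\Pi_i$. The left side gives $\tau_{s_i}(\rho_i)$, and $\Tr[(I-\Pi_i)\mathcal E_i(\rho_i)]\ge\tau_{s_i}(\rho_i)$. Since $g_i<1$, we conclude that
\begin{equation}\label{eq:key}
\Tr[(I-\Pi_i)\rho_{i-1}]\le\tau_{s_i}(\rho_i)\le\zeta^{s_i}.
\end{equation}
Combining Eqs.~\eqref{eq:floor} and \eqref{eq:key},
\begin{equation}
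\begin{split}
\|(I-\Pi_i)\Pi_{i-1}\|^2&\le\Tr[(I-\Pi_i)\Pi_{i-1}]\\
&\le d\,\zeta^{1+s_i-s_{i-1}}\le d\zeta.
\end{split}
\end{equation}
Therefore $\|(I-\Pi_i)\psi\|\le\|(I-\Pi_{i-1})\psi\|+\sqrt{d\zeta}$, and so $\|(I-\Pi_k)\psi\|\le k\sqrt{d\zeta}$. Equation~\eqref{eq:floor} also gives $\|E^{1/2}\Pi_k\|^2\le d\,\zeta^{1-d}p\le d\zeta$. Altogether, $\|E^{1/2}\psi\|\le(k+1)\sqrt{d\zeta}$. Let $\zeta$ decrease to $p^{1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
As in Eq.~\eqref{eq:abel}, stop the walk with probability $\delta$ before each step, and then measure. The error is at most $\eps+\delta T$. Each edge now has weight $(1-\delta)w_e$. Write the initial state as a mixture of pure states $\psi$ located at nodes $v_1$.

We use the loop-erasure decomposition \cite{Lawler}. A stopped path consists of a closed path up to its last visit to $v_1$, an edge $e_1$ to a new node $v_2$, a closed path at $v_2$ that avoids $v_1$, and so on. It ends with a closed path at a node $v_k$ that avoids $v_1,\dots,v_{k-1}$. This decomposition is unique, and $k\le n$. Call $\mathsf s=(\psi,v_1,e_1,\dots,e_{k-1})$ the \emph{skeleton} of the path.

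Fix a skeleton. The closed path at $v_i$ is an arbitrary sequence of first-return excursions that avoid $v_1,\dots,v_{i-1}$. Let $g_i\le1-\delta$ be the total weight of these excursions, and let $\mathcal E_i$ be the weighted average of their unitary conjugations. Summing over the closed paths at $v_i$ gives $\sum_lg_i^l\mathcal E_i^l$, which is $(1-g_i)^{-1}$ times a loop channel.

Conditioned on $\mathsf s$, the walker thus undergoes $k$ loop channels, interleaved with the unitaries $U_{e_i}$. A unitary conjugate of a loop channel is again a loop channel. We may therefore move all the $U_{e_i}$ to the end, where they form $U_{\mathsf s}=U_{e_{k-1}}\cdots U_{e_1}$. The probability $W(\mathsf s)$ of the skeleton depends only on the weights, and so is independent of the data.

Now consider the procedure that draws $\mathsf s$ from $W$, prepares $U_{\mathsf s}\psi$, and performs the final measurement at $v_k$. Fix $\varphi$ with $|f|\ge\gamma$. Let $p_{\mathsf s}$ be the error of the stopped walk given $\mathsf s$, and let $E_v$ be the effect of the wrong label at node $v$. Apply Lemma~\ref{lem:loop} with $E=U_{\mathsf s}^\dagger E_{v_k}U_{\mathsf s}$. By concavity, the error of the new procedure is at most
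\begin{equation}
d(n+1)^2\sum_{\mathsf s}W(\mathsf s)\,p_{\mathsf s}^{1/d}\le d(n+1)^2(\eps+\delta T)^{1/d}.
\end{equation}
Its output probability is a trigonometric polynomial of degree at most $2q(n-1)$. Lemma~\ref{lem:approx}(a) and the limit $\delta\to0$ give Eq.~\eqref{eq:implicit}, which is trivial if $\eps'\ge1/4$.

If $\eps'\le1/8$, Eq.~\eqref{eq:implicit} gives $n\ge1/(13q\gamma)$. Otherwise $(n+1)^2>\eps^{-1/d}/(8d)$. This proves Eq.~\eqref{eq:explicit}.
\end{proof}

To compare the two models, fix $M$, $N$, $q\ge4$ and $d\ge8MN$, and let $\eps=\gamma^{2d}$. Every mixed-unitary walk then needs $\Omega(1/\gamma)$ nodes, however long it runs. The walk of Theorem~\ref{thm:main} has $O(\log^2(1/\gamma))$ nodes and runs in optimal time. The gap remains exponential when $\eps$ is any fixed positive power of $\gamma$.

\section{\label{sec:conclusion}Conclusion}

We have shown that the label of the distance-based classifier can be stored in the unique steady state of an OQW, for any data set with a given margin. The walk reaches this state from every initial condition in the optimal number of steps. Its graph grows logarithmically with $1/\gamma$, where a compiled circuit grows linearly. The whole control of the computation, including its timing, fits in $\log_2\log(1/\gamma)+\log_2\log(1/\eps)+O(1)$ classical bits. At small error, this saving is impossible when all Kraus operators are proportional to unitaries, which answers the question raised in Ref.~\cite{source}.

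The results are asymptotic, and the constants that we prove are large. They count calls to the data-loading circuit, not the gates inside it, and they treat jump probabilities of order $\gamma$ as parameters of the environment.

Two questions remain open. Our bounds on the number of nodes match only for a walker of fixed dimension, so a larger walker might replace some nodes without slowing the relaxation. Also, Theorem~\ref{thm:unitary} gives no separation at constant $\eps$, and the size of the best mixed-unitary walk in that regime is not determined here.

\appendix

\section{\label{app:sums}Averages over the loop length}

We derive Eqs.~\eqref{eq:alpha} and \eqref{eq:beta} for $0\le\theta\le\pi/6$, dropping the index $j$. With $\Pr(k)=r(1-r)^k$,
\begin{equation}\label{eq:geom}
\mathbb E[e^{4ik\theta}]=\frac r{1-(1-r)e^{4i\theta}}=\frac{r[1-(1-r)e^{-4i\theta}]}\Delta,
\end{equation}
where $\Delta=r^2+4(1-r)\sin^22\theta=r^2(1+z^2)$. The real part is $r[r+2(1-r)\sin^22\theta]/\Delta$. Hence
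\begin{equation}
\alpha=\frac{1-\mathbb E[\cos4k\theta]}2=\frac{(1-r)(2-r)\sin^22\theta}\Delta,
\end{equation}
which is Eq.~\eqref{eq:alpha}. Multiplying Eq.~\eqref{eq:geom} by $e^{i\theta}$ and taking the imaginary part gives
\begin{equation}
\begin{split}
\beta&=\frac{r[\sin\theta+(1-r)\sin3\theta]}\Delta\\
&\ge\frac{2r(1-r)\sin2\theta\cos\theta}\Delta,
\end{split}
\end{equation}
because $\sin\theta\ge0$ and $\sin\theta+\sin3\theta=2\sin2\theta\cos\theta$. This is Eq.~\eqref{eq:beta}.

\section{\label{app:approx}Proof of Lemma~\ref{lem:approx}}

Put $b=2\gamma\le1/2$.

(a) The average $[P(\varphi)+P(\pi-\varphi)]/2$ is an algebraic polynomial $Q(y)$ of degree at most $D$ in $y=\sin\varphi$. The polynomial $1-[Q(y)-Q(-y)]^2$ is even, so it equals $Q_1(y^2)$ for some $Q_1$ of degree at most $D$. We have $Q_1(0)=1$ and $0\le Q_1\le4\eps'$ on $[b^2,1]$. Among polynomials of degree at most $D$ bounded by one on $[-1,1]$, the Chebyshev polynomial $T_D$ has the largest modulus at every real point outside that interval. After an affine change of variable, this gives
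\begin{equation}
1\le4\eps'\,T_D\Bigl(\frac{1+b^2}{1-b^2}\Bigr)\le4\eps'\Bigl(\frac{1+b}{1-b}\Bigr)^D.
\end{equation}
By convexity, $\ln\frac{1+b}{1-b}\le2b\ln3<9\gamma/2$, and the claim follows.

(b) Let $w=\tan(\varphi/2)$. For $w\in[b,1]$ we have $\sin\varphi=2w/(1+w^2)\ge b$. The rational function $Q=P/(1-P)$ has degree at most $D$ in $w$. Apart from finitely many points of $[b,1]$, it satisfies $|Q(w)/Q(-w)|\ge[(1-\eps')/\eps']^2$. Therefore
\begin{equation}
\int_b^1\ln\Bigl|\frac{Q(w)}{Q(-w)}\Bigr|\frac{dw}w\ge2\ln\frac{1-\eps'}{\eps'}\,\ln\frac1b.
\end{equation}
The logarithm in the integrand is a sum of at most $2D$ terms $\pm\ln|(w+\lambda)/(w-\lambda)|$, one for each nonzero complex zero or pole $\lambda$ of $Q$. Replacing $\lambda$ by $|\lambda|$ can only increase the modulus of such a term. Its contribution is thus at most
\begin{equation}
\int_0^\infty\ln\Bigl|\frac{w+1}{w-1}\Bigr|\frac{dw}w=4\sum_{l\ge0}\frac1{(2l+1)^2}=\frac{\pi^2}2.
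\end{equation}
The integral is at most $\pi^2D$, which proves the claim.

\end{document}
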